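\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\code}{\operatorname{Code}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[The Church Problem for Countable Ordinals]{An Elementary Solution of the Church Problem for Countable Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Church's problem, determinacy, decidability, countable ordinals, finite semigroups}

\begin{abstract}
Rabinovich proved that games of countable ordinal length with monadic
second-order winning conditions are determined and that their winner is
computable. His proof reduces them to $\om$-games and invokes the
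B\"uchi--Landweber theorem. We give a shorter proof that needs neither
the reduction nor that theorem. It uses only Ramsey's theorem and the basic
properties of monadic types. A play is cut into nested blocks, each of
which is solved by finitely many steps of backward induction.
\end{abstract}

\maketitle

\section{Introduction}

Church's synthesis problem \cite{Ch63} asks whether a specification that
relates an input sequence to an output sequence can be met by producing the
output step by step, as the input arrives. B\"uchi and Landweber \cite{BL69}
solved it for specifications in the monadic second-order logic of order (MLO)
over $\om$, using McNaughton's formulation of the problem as a game. The same
game can be played for a transfinite number of rounds.

Let $\alpha>0$ be an ordinal and $\vp(\bar X,\bar Y)$ an MLO formula, where
$\bar X$ and $\bar Y$ are disjoint tuples of set variables. The
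\emph{McNaughton game} $\mG^\alpha_\vp$ has one round for each
$\beta<\alpha$. In round $\beta$, Player I declares which of the sets $\bar X$
contain $\beta$, and then Player II does the same for $\bar Y$. Player I wins if
the resulting sets satisfy $\vp$ in $(\alpha,<)$, and Player II wins otherwise.
A \emph{strategy} selects each move of a player as a function of all earlier
moves. Equivalently, it is a strongly causal operator (for Player I) or a causal
operator (for Player II) in the sense of \cite{Ra09}.

A countable ordinal is presented to an algorithm as follows. Write
$\alpha=\om^\om\beta+\zeta$ with $\zeta<\om^\om$. Then $\code(\alpha)$ consists of
one bit, telling whether $\beta>0$, and the finite list of the coefficients of
$\zeta$ in base $\om$. We give a new proof of the main theorem of \cite{Ra09}.

\begin{thm}[Main]\label{thm:main}
Let $\alpha>0$ be a countable ordinal and $\vp(\bar X,\bar Y)$ an MLO formula.
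\begin{description}
\item[Determinacy] Player I or Player II has a winning strategy in $\mG^\alpha_\vp$.
\item[Decidability] A single algorithm, given $\vp$ and $\code(\alpha)$, finds that player.
\end{description}
\end{thm}

For $\alpha=\om$ this is due to B\"uchi and Landweber, and for $\alpha<\om^\om$
to Shomrat \cite{Sho07}. In these cases the winner even has a definable
strategy, which can fail from $\om^\om$ on \cite{RS08,Ra09}. Cristau and Horn
\cite{CH08} solve a different kind of transfinite game, played on a finite graph
with limit transitions and with no prescribed length.

The proof in \cite{Ra09} attaches to each ordinal a finite object, its
\emph{game type}. To handle an $\om$-sum of ordinals, it introduces an auxiliary
$\om$-game on sets of types and encodes it as a McNaughton game by Shelah's
Composition Theorem. It solves this game by the B\"uchi--Landweber theorem, and
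so relies on the determinization of $\om$-automata and the solution of Muller
games. The strategies of each player are then transferred back. Determinacy, the
ordinals below $\om^\om$, and decidability are treated by three separate inductions.

We keep game types, but solve the long game directly. Every type of a word has a
\emph{rank}, which can only drop when the word is extended. If the rank never
drops while pieces of that same rank are appended, the type of the infinite
product is already decided by the first piece. So one player is content to go on
forever, and the other has to force a drop. Such a game is solved by backward
induction, and a recursion on the rank completes the argument. No automata and
no determinacy theorem are used; the case $\alpha=\om$ is proved along the way.
The passage to large ordinals also becomes short. The game types of the ordinals
$\om^k$ stabilize because $\om^\om$ is the sum of \emph{every} infinite
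subsequence of them, and one induction then gives both parts of
Theorem~\ref{thm:main}.

Several ingredients are borrowed. Game types and their addition come from
\cite{Ra09}. Our Lemmas~\ref{lem:mult} and~\ref{lem:stab} are counterparts of
Lemmas~4.4 and~7.1 there, and the latter follows an argument of Shelah
\cite{Sh75}. Lemma~\ref{lem:steady} is a form of a known fact about conjugate
linked pairs in finite semigroups (see \cite{PP04}). That fact, and the idea of
descending through the ideals of a semigroup, appear in algebraic proofs of
McNaughton's determinization theorem \cite{Co11,Bo20}. The backward induction is
the usual attractor computation. Our contribution is to apply this descent to the
game itself, together with the shorter treatment of large ordinals.

Section~\ref{sec:prelim} collects the facts about types. Section~\ref{sec:types}
defines game types, and Section~\ref{sec:sums} computes them for sums of
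ordinals. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Notations and terminology}
All lengths of words and games are nonzero countable ordinals. By splitting off a
last element, or cutting along a cofinal $\om$-sequence, one sees that
\begin{equation}\label{eq:split}
\parbox{0.8\textwidth}{every countable ordinal $\gamma>1$ is the sum of two, or of
an $\om$-sequence of, nonzero ordinals smaller than $\gamma$.}
\end{equation}

Fix the tuples $\bar X,\bar Y$ and a number $n$. All our computations are uniform
in these data. A \emph{letter} assigns a bit to each variable in $\bar X,\bar Y$,
and a \emph{word} is a sequence of letters indexed by an ordinal. Thus a play is
a word, and a word interprets the variables as sets of positions.

\subsection{Types of words}
Two words have the same \emph{type} if they satisfy the same MLO formulas of
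quantifier depth at most $n$ with free variables among $\bar X,\bar Y$. Apart from
Ramsey's theorem, the following classical facts are all that we quote
\cite{Bu62,Sh75}; see \cite{Th97} for an exposition. They say nothing about
strategies.

\begin{thm}\label{thm:types}
There are finitely many types. They have canonical finite descriptions for which
the following hold.
\begin{enumerate}[\em(1)]
\item From the type of a word one can decide whether the word satisfies a given
formula of quantifier depth at most $n$.
\item The type of the concatenation of a finite sequence or an $\om$-sequence of
words depends only on the sequence of their types.
\item The types of one-letter words are computable. From the types of $v$ and $w$
one can compute the types of $vw$ and of $www\cdots$.
\end{enumerate}
\end{thm}

Let $S$ be the set of types of words, and let $N=|S|$. By (2), concatenation
induces on $S$ a product $st$ and an infinite product $t_0t_1t_2\cdots$, both
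unaffected by grouping consecutive factors. We write $s^\om$ for $sss\cdots$, and
$S^1$ for $S$ with an identity adjoined.

For every sequence $t_0,t_1,\dots$ in $S$ there are $0<i<j$ such that
\begin{equation}\label{eq:ramsey}
u=t_0\cdots t_{i-1}\ \text{ and }\ e=t_i\cdots t_{j-1}
\quad\text{satisfy}\quad ue=u\ \text{ and }\ t_0t_1\cdots=ue^\om .
\end{equation}
Indeed, colour each pair $a<b$ by $t_a\cdots t_{b-1}$. Ramsey's theorem gives a
homogeneous set $i_0<i_1<\cdots$, whose colour $e$ satisfies $ee=e$. Take $i=i_1$
and $j=i_2$.

By \eqref{eq:split}, \eqref{eq:ramsey} and induction on the length of a word, $S$
is the closure of the one-letter types under $st$ and $s^\om$. Hence $S$ and these
two operations are computable.

\subsection{The rank of a type}
The \emph{rank} of $s\in S$ is $\rk(s)=|sS^1|$, so $1\le\rk(s)\le N$. The set
$stS^1$ is both a subset of $sS^1$ and the image of $tS^1$ under $z\mapsto sz$.
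Therefore:
\begin{enumerate}[(R1)]
\item $\rk(st)\le\rk(s)$, and equality implies $stS^1=sS^1$.
\item $\rk(st)\le\rk(t)$, and equality implies that $z\mapsto sz$ is injective on $tS^1$.
\end{enumerate}
Call a sequence $t_0,t_1,\dots$ \emph{steady} if, for some $k$, every $t_i$ has
rank at most $k$ and every product $t_0\cdots t_i$ has rank exactly $k$.

\begin{lem}\label{lem:steady}
One can compute a map $\ell:S\to S$ such that $\ell(s)$ depends only on the set
$sS^1$, and $t_0t_1\cdots=\ell(t_0)$ for every steady sequence.
\end{lem}

\begin{proof}
Call $(u,e)\in S^2$ \emph{tight} if $ue=u$ and $\rk(u)=\rk(e)$. Let $(u,e)$ and
$(v,f)$ be tight, with $uS^1=vS^1$. Choose $a,b\in S^1$ with $ua=v$ and $vb=u$,
and put $x=eaf$ and $y=fbe$. Then $ux=v$ and $vy=u$, so $uxy=ue$. Both $xy$ and
$e$ lie in $eS^1$, so (R2) gives $xy=e$. Symmetrically, $yx=f$. Hence
\[ue^\om=u(xy)^\om=ux(yx)^\om=vf^\om .\]
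We may therefore define $\ell(s)=ue^\om$ for any tight pair $(u,e)$ with
$uS^1=sS^1$. If there is no such pair, let $\ell(s)$ be a fixed element of $S$.

Given a steady sequence, take $u,e$ from \eqref{eq:ramsey}. Then $\rk(u)=k$, and
$k=\rk(ue)\le\rk(e)\le\rk(t_i)\le k$. So $(u,e)$ is tight, and $uS^1=t_0S^1$ by (R1).
\end{proof}

\section{Game types}\label{sec:types}

A \emph{verdict} is a map $p:S\to\{\I,\II\}$. The game $\mG^\alpha_p$ is played
like $\mG^\alpha_\vp$, and a play of type $t$ is won by Player $p(t)$. For
$s\in S$, let $p_s$ be the verdict $t\mapsto p(st)$.

\begin{definition}
A \emph{game type} is a map $C$ from verdicts to $\{\I,\II\}$. It \emph{solves}
$\alpha$ if, for every verdict $p$, Player $C(p)$ has a winning strategy in
$\mG^\alpha_p$.
\end{definition}

There are finitely many game types. The two players cannot both have winning
strategies in a game, since these could be played against each other. So
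\emph{at most one game type solves a given ordinal}. A game type that solves
$\alpha$ both witnesses determinacy and lists the winners.

\section{Addition and Multiplication of Game Types}\label{sec:sums}

For game types $C$ and $D$, define $(C+D)(p)=C\bigl(s\mapsto D(p_s)\bigr)$.

\begin{lem}[Addition]\label{lem:add}
If $C$ solves $\alpha$ and $D$ solves $\beta$, then $C+D$ solves $\alpha+\beta$.
\end{lem}

\begin{proof}
Let $P=(C+D)(p)$. Player $P$ can ensure that the type $s$ of the first $\alpha$
rounds satisfies $D(p_s)=P$. He can then ensure that the type $t$ of the other
$\beta$ rounds satisfies $p(st)=P$.
\end{proof}

\begin{lem}[Multiplication]\label{lem:mult}
From a game type $C$ one can compute a game type $C\times\om$ with the following
property. If $C$ solves each of $\alpha_0,\alpha_1,\dots$, then $C\times\om$ solves
$\sum_{i<\om}\alpha_i$.
\end{lem}

\begin{proof}
Cut the rounds into consecutive \emph{segments} of lengths $\alpha_0,\alpha_1,\dots$.

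\medskip\noindent\textbf{Blocks.}
For $k=N,\dots,0$ we define the \emph{$k$-block} of a play that starts at a given
segment. The $N$-block consists of that segment, and \emph{stops} at its end. A
$(k-1)$-block consists of consecutive $k$-blocks. It stops at the end of the first
of them after which the type of the $(k-1)$-block so far has rank less than $k$.
This may never happen, either because one of the $k$-blocks does not stop or
because there are infinitely many of them. In that case the $(k-1)$-block is the
whole rest of the play.

Whether a block has stopped depends only on the moves already made. The type of a
stopped $k$-block has rank at most $k$. In particular, a $0$-block never stops.

For verdicts $p$ and $q$, the \emph{$k$-block game} $(p,q)$ is played on one
$k$-block. If $t$ is the type of the block, the winner is $p(t)$ when the block
stops and $q(t)$ when it does not. We compute, from $C$ alone, maps $C_k$ such that
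\begin{equation}\label{eq:block}
\parbox{0.8\textwidth}{Player $C_k(p,q)$ has a winning strategy in the $k$-block
game $(p,q)$, at whichever segment it starts.}
\end{equation}
The lemma then follows with $(C\times\om)(q)=C_0(q,q)$, because the $0$-block
starting at the first segment is the entire play.

\medskip\noindent\textbf{The recursion.}
Put $C_N(p,q)=C(p)$. Suppose that $k\ge1$ and that $C_k$ satisfies
\eqref{eq:block}. Given $p$ and $q$, define verdicts $p^0,p^1,\dots$ as follows. If
$\rk(s)\neq k$, let $p^j(s)=p(s)$ for all $j$. If $\rk(s)=k$, let
\[p^0(s)=q(\ell(s)),\qquad p^{j+1}(s)=C_k(p^j_s,q_s).\]
Finally, put
\[C_{k-1}(p,q)=C_k(p^N,q).\]

We first show that $p^N=p^{N+1}$. Partition the types of rank $k$ into
\emph{classes} according to the set $sS^1$, and let $R$ be a class. By
Lemma~\ref{lem:steady}, $p^0$ has a constant value $P_R$ on $R$. Let
$R_j=\{s\in R: p^j(s)=P_R\}$. By (R1), if $s\in R$ then every product $st$ either
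lies in $R$ or has rank less than $k$. So $R_{j+1}$ is obtained from $R_j$ by an
operation that does not depend on $j$. This operation is monotone by
\eqref{eq:block}, since a player keeps a winning strategy when more outcomes are
awarded to him. Hence $R=R_0\supseteq R_1\supseteq\cdots$, and $R_N=R_{N+1}$
because $|R|\le N$.

\medskip\noindent\textbf{The strategy.}
Let $P=C_{k-1}(p,q)$. We show how $P$ wins the $(k-1)$-block game $(p,q)$. He
begins by winning the $k$-block game $(p^N,q)$. If this first $k$-block does not
stop, or stops with rank less than $k$, he has won. Otherwise it stops with a type
$t_0$ in some class $R$, and $p^N(t_0)=P$.

Suppose that, at the end of a $k$-block, the type $s$ of the $(k-1)$-block so far
lies in $R$ and satisfies $p^{j+1}(s)=P$. By a \emph{$j$-step} we mean that $P$
plays the next $k$-block so as to win the game $(p^j_s,q_s)$, which he can do by
\eqref{eq:block}. If $t$ is the type of that $k$-block, there are three possibilities.
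\begin{enumerate}[(a)]
\item It does not stop. Then $q(st)=P$, and $P$ has won.
\item It stops and $\rk(st)<k$. Then $p(st)=p^j(st)=P$, and $P$ has won.
\item It stops and $st\in R$. Then $p^j(st)=P$, and the game goes on.
\end{enumerate}
If $P\neq P_R$, he makes $j$-steps for $j=N-1,N-2,\dots,0$ in turn. Case (c) is
impossible for $j=0$, so one of these steps wins.

If $P=P_R$, he makes $N$-steps throughout, which is possible since $p^N=p^{N+1}$.
If case (c) occurs forever, the types $t_0,t_1,\dots$ of the $k$-blocks form a
steady sequence. By Lemma~\ref{lem:steady} the $(k-1)$-block, which does not stop,
has type $\ell(t_0)$. Its winner is $q(\ell(t_0))=P_R=P$.
\end{proof}

\section{Determinacy and Decidability}\label{sec:main}

Let $E_0$ be the game type that solves the ordinal $1$. Thus $E_0(p)=\I$ iff Player
I has a move such that every reply yields a letter whose type $t$ has $p(t)=\I$.
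Put $E_{k+1}=E_k\times\om$. The sequence $(E_k)$ is computable, and $E_k$ solves
$\om^k$ by Lemma~\ref{lem:mult}.

\begin{lem}\label{lem:stab}
There is an $m$ with $E_m=E_{m+1}$. For any such $m$, the game type $E_m$ solves
$\om^m\gamma$ for every countable $\gamma>0$.
\end{lem}

\begin{proof}
There are finitely many game types, so for all large $k$ the value $E_k$ occurs at
infinitely many indices $k_0<k_1<\cdots$. Since $\sum_i\om^{k_i}=\om^\om$,
Lemma~\ref{lem:mult} shows that $E_{k+1}=E_k\times\om$ solves $\om^\om$. At most one
game type does so, and hence the sequence $(E_k)$ is eventually constant.

Now let $E=E_m=E_{m+1}$, so that $E\times\om=E$. By Lemma~\ref{lem:add}, $E+E$
solves $\om^m+\om^{m+1}=\om^{m+1}$, so also $E+E=E$. By Lemmas~\ref{lem:add}
and~\ref{lem:mult}, the ordinals solved by $E$ are therefore closed under sums of
two terms and of $\om$ terms. They include $\om^m$. By \eqref{eq:split} and induction
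on $\gamma$, they include every $\om^m\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the quantifier depth of $\vp$. Compute $S$ and the verdict $p$ with
$p(t)=\I$ iff the words of type $t$ satisfy $\vp$. Then $\mG^\alpha_\vp=\mG^\alpha_p$.
Compute $E_0,E_1,\dots$ until an $m$ with $E_m=E_{m+1}$ is found, and write
\[\alpha=\om^m\gamma+\om^{m-1}a_{m-1}+\dots+\om^0a_0\qquad(a_i<\om).\]
The numbers $a_i$, and whether $\gamma>0$, can be read off $\code(\alpha)$. Add up,
from left to right, one copy of $E_m$ if $\gamma>0$, then $a_{m-1}$ copies of
$E_{m-1}$, and so on down to $a_0$ copies of $E_0$. By Lemmas~\ref{lem:stab}
and~\ref{lem:add}, the resulting game type $C$ solves $\alpha$. So Player $C(p)$ has
a winning strategy in $\mG^\alpha_\vp$, and we have computed $C(p)$.
\end{proof}

\begin{rem}
The sequence $(E_k)$ iterates a map on a set of size $2^{2^N}$, so every
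$m\ge 2^{2^N}$ satisfies Lemma~\ref{lem:stab}. The algorithm needs only
$a_0,\dots,a_{m-1}$ and whether $\alpha\ge\om^m$. It therefore also works with the
truncated codes of \cite[Theorem~7.2]{Ra09}.
\end{rem}

\section{Conclusion}\label{sec:concl}

We derived the determinacy and decidability of McNaughton games of every countable
length from the basic properties of monadic types. The only game-theoretic
principles needed were playing two games in succession and backward induction on a
finite set. Taking all $\alpha_i=1$ in Lemma~\ref{lem:mult} gives the determinacy and
decidability parts of the B\"uchi--Landweber theorem itself.

We have not treated the definability of strategies, which lies outside
Theorem~\ref{thm:main}; for this see \cite{Ra09,Ra09b}. We also have not tried to
optimize the bound on $m$, and it would be interesting to know whether the least
$m$ is polynomial in $N$.

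\end{document}
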